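\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}

\title{The Cohen--Lyndon property without diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F06, 20F65, 20E05}
\keywords{Small-cancellation, Cohen--Lyndon property, folded graphs}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Arenas and Duda that $C(6)$, $C(4)$--$T(4)$ and $C(3)$--$T(6)$ presentations have the Cohen--Lyndon property. The Cayley graph is grown from a single vertex, and the required free basis is read off as it grows. No disc diagrams are used.
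\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof that the non-metric small-cancellation conditions imply the \emph{Cohen--Lyndon property}: the normal closure of the relators is freely generated by conjugates of the relators, one for each relator cycle in the Cayley graph. This is the main result of~\cite{Are23}, where the $C(6)$ case is proved by Arenas and the other two cases by Arenas and Duda.

\begin{theorem}\label{thm:main}
Let $P=\langle S\mid R\rangle$, with $R=\{r_i\}_{i\in I}$, be a $C(6)$, $C(4)$--$T(4)$ or $C(3)$--$T(6)$ presentation. Write $N(\langle r_i\rangle)$ for the normaliser of $\langle r_i\rangle$ in the free group $F=F(S)$. Then there are full left transversals $T_i$ of $N(\langle r_i\rangle)\nclose{R}$ in $F$ such that
\[
\nclose{R}=\mathop{\ast}_{i\in I,\ t\in T_i} t\langle r_i\rangle t^{-1}.
\]
\end{theorem}

The relators may be proper powers, and $S$ and $R$ may be infinite.

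Cohen and Lyndon~\cite{CL63} established the property for one-relator presentations and under a metric small-cancellation hypothesis. The non-metric case was raised by Lyndon~\cite[p.~222]{Lyn66} and appears as Question B5 in Wall's list~\cite{Wal79}. Versions for quotients of other groups include those of Sun~\cite{Sun20} and Arenas~\cite{Are24}.

The proof in~\cite{Are23} orders the relator cycles of the Cayley graph and shows that each meets the union of its predecessors in a contractible set. That argument uses Greendlinger's Lemma, the Ladder Theorem, Helly properties, an ordering of the simplices of a nerve, and an induction over collared diagrams.

We keep from~\cite{Are23} the idea of obtaining the basis by adding relator cycles successively, but we do not start from the Cayley graph. We start from a point and repeatedly close up every relator that passes through a vertex already built. A simple bound on the unfinished relators reproduces itself at each step, and it prevents any unwanted identification. Only at the end do we observe that the result is the Cayley graph. The proof needs nothing beyond the definitions and basic facts about free groups and graphs.

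\begin{remark}
Several ingredients have precedents. The construction is a form of coset enumeration~\cite{TC36}, expressed through Stallings' folded graphs~\cite{Sta83}. Simply connected non-positively curved complexes are built layer by layer in~\cite{BB94} and~\cite{JS06}, and our condition~(A) is akin to having no missing shells~\cite{Wis21}. Closest to our layers are Wise's concentric ``rings'' in simply connected $C(6)$ and $C(4)$--$T(4)$ complexes, described in~\cite[Lemma~4.4]{GW18} and used there to find free faces. In those two cases our construction recovers essentially the same structure, directly from the definition of a piece. None of these results is assumed below.
\end{remark}

\subsection{Structure and strategy}
Section~\ref{sec:back} fixes terminology. Section~\ref{sec:main} states the inductive step, Proposition~\ref{prop:step}, and gives the construction, which is the same for all three conditions. It then verifies the step for $C(6)$ and deduces Theorem~\ref{thm:main}. Section~\ref{sec:other} verifies the step for the other two conditions.

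\section{Background}\label{sec:back}

\subsection{Small-cancellation notions}
The relators $r_i$ are non-empty cyclically reduced words, listed once each up to cyclic permutation and inversion. Let $R^*$ be the set of all cyclic permutations of the words $r_i^{\pm1}$. A \emph{letter} is an element of $S^{\pm1}$.

\begin{definition}[Pieces and the star graph]
A \emph{piece} is a common prefix of two distinct elements of $R^*$. We count the empty word as a piece. Subwords and inverses of pieces are pieces.

The \emph{star graph} $\Sigma$ has the letters as its vertices. Each $r\in R^*$ is an oriented edge of $\Sigma$ from the first letter of $r$ to the first letter of $r^{-1}$, and the reverse of this edge is $r^{-1}$.
\end{definition}

Thus letters $x,y$ are adjacent in $\Sigma$ whenever $x^{-1}y$ occurs in an element of $R^*$. Since relators are cyclically reduced, $\Sigma$ has no loops.

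\begin{definition}[Small-cancellation conditions]
The presentation satisfies $C(p)$ if no element of $R^*$ is a concatenation of fewer than $p$ pieces. It satisfies $T(q)$ if $\Sigma$ has no cyclically reduced closed path of length $h$ with $3\le h<q$.
\end{definition}

These are the classical conditions of~\cite[Chapter~V]{LS77}. In~\cite{Are23} the same conditions are expressed in terms of reduced diagrams.

\subsection{Labelled graphs}
Our graphs are connected and have a base vertex $o$. Each oriented edge is labelled by a letter, and its reverse by the inverse letter. A word is \emph{readable} at a vertex $v$ if it labels a path starting at $v$. A graph $Y$ is \emph{folded} if distinct oriented edges leaving a vertex have distinct labels. In that case, reading labels identifies $\pi_1Y=\pi_1(Y,o)$ with a subgroup of $F$.

\begin{definition}[Corners and relator cycles]
A \emph{corner} of a folded graph $Y$ is a pair $(v,r)$, where $v$ is a vertex and $r\in R^*$. It is \emph{closed} if $r$ labels a closed path at $v$, and \emph{open} otherwise. \emph{Equivalence} of corners is generated by
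\[
(v,r)\sim(v,r^{-1}),\qquad (v,xs)\sim(v',sx)\ \text{ if an edge labelled $x$ leads from $v$ to $v'$.}
\]
Equivalent corners are both closed or both open. A \emph{relator cycle} is an equivalence class of closed corners. In other words, it is a closed path labelled by an element of $R^*$, up to starting point and direction.
\end{definition}

A \emph{lasso} around a closed path $c$ is an element $[\gamma c\gamma^{-1}]\in\pi_1Y$, where $\gamma$ is a path from $o$ to the start of $c$. By prolonging $\gamma$ along $c$, we may regard $c$ as starting at any of its vertices.

\begin{lemma}\label{lem:basis}
Let $Z'$ be obtained from a graph $Z$ by attaching segments $m_j$ at their endpoints. For each $j$, let $c_j$ be a closed path that crosses $m_j$ once and otherwise lies in $Z$. Then $\pi_1Z'$ is the free product of $\pi_1Z$ and a free group with a basis consisting of one lasso around each $c_j$.
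\end{lemma}

\begin{proof}
A maximal tree of $Z$ gives such a decomposition with one free generator $g_j$ for each $m_j$. A lasso around $c_j$ with $\gamma$ in $Z$ has the form $h_jg_j^{\pm1}h_j'$, where $h_j,h_j'\in\pi_1Z$. These elements can replace the $g_j$.
\end{proof}

\section{Main Theorem}\label{sec:main}

Fix one of the three conditions. Put $k=2$ in the $C(6)$ case, and $k=1$ in the other two.

\begin{definition}[Convexity]
A folded graph $Y$ is \emph{convex} if the following holds.
\begin{itemize}
\item[(A)] If $(v,r)$ is an open corner, then every prefix of $r$ readable at $v$ is a concatenation of at most $k$ pieces.
\end{itemize}
In the $C(3)$--$T(6)$ case only, we also require the following.
\begin{itemize}
\item[(B)] If the endpoints of a reduced path of length at most $2$ in $\Sigma$ are readable at $v$, then $(v,r)$ is closed for each edge $r$ of that path.
\end{itemize}
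\end{definition}

\begin{proposition}\label{prop:step}
Every convex graph $Y$ is contained in a convex graph $Y'$ such that:
\begin{enumerate}
\item in $Y'$, every letter is readable and every corner is closed at each vertex of $Y$;
\item $\pi_1Y'$ is the free product of $\pi_1Y$ and a free group with a basis consisting of one lasso around each relator cycle of $Y'$ not contained in $Y$.
\end{enumerate}
\end{proposition}

\begin{construction}\label{con}
A \emph{gap} of $Y$ is a corner $(v,r)$ such that the first letter of $r$ is not readable at $v$. Given a gap, write
\[
r=wu,
\]
where $u$ is the longest suffix of $r$ that labels a path in $Y$ ending at $v$. Let $v'$ be the start of this path. By (A) applied to $(v,r^{-1})$, the word $u$ is a concatenation of at most $k$ pieces, so $w$ is non-empty. By maximality of $u$, the corner $(v',w^{-1}u^{-1})$ is also a gap, which we call the \emph{opposite} gap. Its associated data are $w^{-1}$, $u^{-1}$ and $v$. Since $w\ne w^{-1}$, the gaps fall into pairs of opposites. We form $Y'$ in three moves.
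\begin{enumerate}
\item[(i)] For each pair of opposite gaps, attach a new segment from $v$ to $v'$ labelled $w$. We call it an \emph{arc}. Oriented arcs correspond bijectively to gaps.
\item[(ii)] Whenever two oriented arcs start at the same vertex, identify their longest initial segments with the same label.
\item[(iii)] At each vertex of $Y$, attach a pendant edge, or \emph{spur}, for each letter that is not readable there and occurs in no element of $R^*$.
\end{enumerate}
Each arc, followed by its path labelled $u$, gives a closed path in $Y'$ labelled $r$. We call these the \emph{new cycles}.
\end{construction}

For example, if $P$ is the standard presentation of $\mathbb Z^2$, the construction takes a point to a $2\times2$ grid, and a $2n\times2n$ grid to a $(2n+2)\times(2n+2)$ grid.

Distinct gaps at one vertex involve distinct elements of $R^*$, so \emph{every segment identified in \textup{(ii)} is labelled by a piece}. Call an arc \emph{long} if its label $w$ is not a concatenation of two pieces. On a long arc, the longest initial and terminal segments affected by (ii) do not meet. Writing $a$ and $b$ for their labels, we have
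\[
w=amb,\qquad\text{where $a,b$ are pieces and $m$ is non-empty.}
\]
The segment labelled $m$ is the \emph{bridge} of the arc. Its interior is not identified with anything.

In the $C(6)$ and $C(4)$--$T(4)$ cases every arc is long, since otherwise $r=wu$ would be a concatenation of at most $k+2$ pieces.

\begin{lemma}\label{lem:long}
If every arc is long, then $Y'$ is folded, and $\pi_1Y'$ is the free product of $\pi_1Y$ and a free group with a basis consisting of one lasso around each new cycle.
\end{lemma}

\begin{proof}
The initial segments labelled $a$ of the oriented arcs starting at a vertex $v\in Y$ merge into a tree $U_v$ rooted at $v$. So $Y'$ is obtained from $Y$ by attaching the trees $U_v$ and the spurs, which does not change $\pi_1$, and then the bridges. Each new cycle crosses its own bridge once and crosses no other bridge. Lemma~\ref{lem:basis} now gives the second assertion.

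The edges added at $v\in Y$ have labels that were not readable there, and these labels are distinct by (ii). At any other vertex of $U_v$, the edges not leading towards $v$ have distinct labels by (ii). These labels differ from that of the edge leading towards $v$, because arcs have reduced labels. For the same reason $Y'$ is folded at the interior vertices of bridges.
\end{proof}

The next lemma applies in all three cases. When $Y'$ is folded, call a corner of $Y'$ \emph{stray} if it belongs neither to a relator cycle of $Y$ nor to a new cycle. A \emph{stray path} is a path that starts at $z$ and is labelled by a prefix of $r$, for some stray corner $(z,r)$.

\begin{lemma}\label{lem:stray}
Suppose that $Y'$ is folded. Then:
\begin{itemize}
\item[(a)] conclusion \textup{(1)} of Proposition~\ref{prop:step} holds;
\item[(b)] a stray path is disjoint from $Y$, and each of its subpaths that is a subpath of an arc is labelled by a piece;
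\item[(c)] if every stray path is labelled by a concatenation of at most $k$ pieces, then $Y'$ satisfies \textup{(A)}, and its only relator cycles are those of $Y$ and the new ones.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(v,r)$ be an open corner of $Y$. By (A), the longest prefix of $r$ readable at $v$ in $Y$ is proper. Moving along this prefix gives an equivalent corner that is a gap, and so belongs to a new cycle. Hence no corner at a vertex of $Y$ is stray. In particular, all these corners are closed in $Y'$, so every letter occurring in $R^*$ is readable at every vertex of $Y$. The spurs supply the other letters. This proves (a).

Moving a stray corner along its stray path gives a stray corner $(z_0,r_0)$ at each vertex $z_0$ of the path. Thus $z_0\notin Y$. Suppose that a subpath starting at $z_0$ runs along an arc. Let $r_1$ be the label of the corresponding new cycle, read from $z_0$ in the direction of the subpath. Then $r_1\ne r_0$, since $(z_0,r_0)$ is stray. The label of the subpath is a prefix of both words, which proves (b).

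Finally, no element of $R^*$ is a concatenation of at most $k$ pieces. Under the hypothesis of (c), every stray corner is therefore open, so there are no further relator cycles. Every open corner is stray, so (A) holds.
\end{proof}

It remains to count the pieces in a stray path. Suppose that every arc is long. At a vertex $z\ne v$ of $U_v$, call the edge of $U_v$ leading towards $v$ the \emph{downward edge}. A path has a \emph{valley} at $z$ if it passes through $z$, and neither enters nor leaves by the downward edge at $z$.

\begin{lemma}\label{lem:valley}
Suppose that every arc is long, and cut a stray path at its valleys. Then each resulting part is labelled by a piece, and a part that begins and ends at valleys crosses an entire bridge.
\end{lemma}

\begin{proof}
A stray path is reduced and avoids $Y$, so it uses only edges of the trees $U_v$ and of the bridges. Once a part enters a vertex of a tree by an edge other than its downward edge, it can continue only by descending the tree. Hence each part is a subpath of a path that climbs a tree from its root, crosses a bridge, and descends a tree to its root. Such a path is an arc, so Lemma~\ref{lem:stray}(b) applies.

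A part between two valleys does not begin by descending and does not end by climbing. It therefore cannot stay in a tree, and must cross a bridge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} in the $C(6)$ case]
The label $m$ of a bridge is not a piece, since otherwise $r=ambu$ would be a concatenation of at most five pieces. By Lemma~\ref{lem:valley}, a stray path therefore has at most one valley, and its label is a concatenation of at most two pieces. Lemmas~\ref{lem:long} and~\ref{lem:stray} complete the proof.
\end{proof}

The other two cases of the proposition are proved in Section~\ref{sec:other}. The following deduction is common to all three.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $Y_0$ consisting of the vertex $o$ is convex. Put $Y_{n+1}=Y_n'$ and $Y_\infty=\bigcup_nY_n$. By conclusion (1) of Proposition~\ref{prop:step}, the folded graph $Y_\infty$ covers the bouquet of circles on $S$, and all its corners are closed. Hence $\pi_1Y_\infty$ contains every conjugate of every relator. By conclusion (2), $\pi_1Y_\infty$ has a basis consisting of one lasso around each relator cycle, and lassos are conjugates of the $r_i^{\pm1}$. Thus $\pi_1Y_\infty=\nclose R$, and $Y_\infty$ is the Cayley graph, with vertex set $F/\nclose R$.

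Each relator cycle can be read as $r_i$ for exactly one $i$. After inverting its lasso if necessary, we may write that lasso as $tr_it^{-1}$, where the corner $(t\nclose R,r_i)$ belongs to the cycle. Let $T_i$ be the set of elements $t$ chosen in this way, one for each cycle labelled $r_i$. The free product decomposition follows.

To see that $T_i$ is a transversal, write $r_i$ as a positive power of a word $\hat r_i$ that is not a proper power. Then $N(\langle r_i\rangle)=\langle\hat r_i\rangle$. A cyclic shift of $r_i$ equals $r_i$ exactly when it is a shift by a power of $\hat r_i$, and it never equals $r_i^{-1}$. So $(g\nclose R,r_i)$ and $(h\nclose R,r_i)$ belong to the same relator cycle if and only if $h\in g\langle\hat r_i\rangle\nclose R$. Therefore $T_i$ contains exactly one element of each left coset of $N(\langle r_i\rangle)\nclose R$.
\end{proof}

\section{The $C(4)$--$T(4)$ and $C(3)$--$T(6)$ cases}\label{sec:other}

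Here $k=1$, so we need every stray path to be labelled by a single piece.

\subsection{The $C(4)$--$T(4)$ case}

\begin{proof}[Proof of Proposition~\ref{prop:step} in the $C(4)$--$T(4)$ case]
Every arc is long. Suppose that a stray path has a valley at $z$, where it reads $x^{-1}y$. Then $x$ and $y$ are adjacent in $\Sigma$. Let $d$ be the label of the downward edge leaving $z$. Every other edge leaving $z$ is preceded, on some oriented arc, by the reverse of the downward edge. So $d^{-1}x$ and $d^{-1}y$ also occur in elements of $R^*$. The distinct letters $d,x,y$ then span a triangle in $\Sigma$, contrary to $T(4)$.

Thus stray paths have no valleys, and by Lemma~\ref{lem:valley} they are labelled by pieces. Lemmas~\ref{lem:long} and~\ref{lem:stray} complete the proof.
\end{proof}

\subsection{The $C(3)$--$T(6)$ case}

Arcs need no longer be long. In exchange we have the following observation of Pride~\cite{Pri88}.

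\begin{lemma}\label{lem:pride}
Under $T(6)$, the graph $\Sigma$ has no cycle of length less than $6$, and every piece has length at most $1$.
\end{lemma}

\begin{proof}
There are no loops, and $T(6)$ excludes cycles of lengths $3$, $4$ and $5$. It also excludes a cycle of length $2$, which could be traversed twice. If $x,y$ are letters and $xys$, $xys'$ are distinct elements of $R^*$, then the edges $ysx$ and $ys'x$ form a cycle of length $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step} in the $C(3)$--$T(6)$ case]
By Lemma~\ref{lem:pride}, move (ii) identifies only first edges of oriented arcs. Call an arc \emph{short} if it is not long. For a short arc, $r=wu$ is a concatenation of three pieces, none of which can be empty by $C(3)$. Hence $|w|=2$ and $|u|=1$.

\smallskip
\textbf{The shape of $Y'$.}
Two distinct oriented short arcs cannot have their first edges identified. Otherwise, their gaps $(v,r)$ and $(v,r')$ would give a reduced path in $\Sigma$ with consecutive edges $r^{-1}$ and $r'$. Its endpoints are readable at $v$ in $Y$, since $|u|=1$ for both gaps. By (B) the gaps would be closed corners, which is impossible.

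Consequently $Y'$ is obtained from $Y$ by attaching, in this order:
\begin{itemize}
\item the short arcs, which have disjoint interiors;
\item pendant edges, namely the spurs and the remaining edges identified in (ii);
\item the bridges of the long arcs.
\end{itemize}
Apply Lemma~\ref{lem:basis} at the first and third stages. It shows that $\pi_1Y'$ is the free product of $\pi_1Y$ and a free group with a basis consisting of one lasso around each new cycle. As in Lemma~\ref{lem:long}, $Y'$ is folded at the vertices of $Y$.

\smallskip
\textbf{The new vertices.}
For a vertex $z\notin Y$, define a graph $L_z$ as follows. Its vertices are the oriented edges leaving $z$. Each passage of an arc through $z$ gives an edge of $L_z$, joining the two vertices that the passage uses. By the description above, $L_z$ is:
\begin{itemize}
\item a point, if $z$ is the tip of a spur;
\item an edge, if $z$ is interior to a bridge;
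\item a star centred at the edge leading to $Y$, if $z$ is the tip of another pendant edge;
\item two stars, possibly trivial, with their centres joined by an edge, if $z$ is the midpoint of a short arc. The centres are the two edges leading to $Y$ along that arc.
\end{itemize}
In every case $L_z$ is a tree of diameter at most $3$.

Map $L_z$ to $\Sigma$ by sending each vertex to its label, and each passage to the label of its new cycle read from $z$. This map is locally injective. Indeed, two edges of $L_z$ can meet only at a centre, which is an edge from $z$ to some $v\in Y$, labelled $x^{-1}$ say. They then come from distinct gaps $(v,xs)$ and $(v,xs')$, and they map to the distinct edges $sx$ and $s'x$.

Since $\Sigma$ has no cycle of length less than $6$, the tree $L_z$ embeds in $\Sigma$. Thus $Y'$ is folded at $z$, and Lemma~\ref{lem:stray} applies. Moreover, a reduced path of length at most $2$ in $\Sigma$ with endpoints in $L_z$ lies in $L_z$, as otherwise there would be a cycle of length at most $2+3$. In other words:
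\begin{itemize}
\item[$(\ast)$] if $r$ is an edge of a reduced path of length at most $2$ in $\Sigma$ whose endpoints are readable at $z$, then $(z,r)$ belongs to a new cycle.
\end{itemize}

\smallskip
\textbf{Convexity.}
Condition (B) holds at the vertices outside $Y$ by $(\ast)$, and at the vertices of $Y$ by Lemma~\ref{lem:stray}(a).

Suppose that a stray path has an interior vertex $z$. Then $z\notin Y$, and moving along the path gives a stray corner $(z,r)$ for which the first letters of both $r$ and $r^{-1}$ are readable at $z$. This contradicts $(\ast)$. So a non-trivial stray path is a single edge. It avoids $Y$, so it is not a spur and lies in an arc. By Lemma~\ref{lem:stray}(b) its label is a piece, and Lemma~\ref{lem:stray}(c) completes the proof.
\end{proof}

\end{document}
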